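\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\def\proof{\noindent\textsc{Proof. }}
\def\qed{\mbox{}\hfill$\square$\par\medskip}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Tm}{\mathbb{T}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}%
{\baselineskip}{0.5\baselineskip}{\normalfont\normalsize\bfseries}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}%
{-\baselineskip}{0mm}{\normalfont\normalsize\bfseries}}
\makeatother

\begin{document}

\begin{center}
{\Large\scshape A short proof of the symplectic invariance\\[1mm]
of the Aubry and Ma\~n\'e sets}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{small}
\noindent\textsc{R\'esum\'e :}
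Nous donnons une preuve courte du th\'eor\`eme de Bernard sur l'invariance
symplectique des ensembles de Mather, d'Aubry et de Ma\~n\'e. Elle n'utilise
que de vraies orbites et la formule de variation premi\`ere.
\medskip

\noindent\textsc{Abstract :}
We give a short proof of Bernard's theorem on the symplectic invariance of
the Mather, Aubry and Ma\~n\'e sets and of the quotient Aubry set. It uses
only genuine orbits and the first variation formula.
\end{small}
\bigskip

The Mather, Aubry and Ma\~n\'e sets of a convex Hamiltonian are built from
curves which minimize the action between two fibers of the cotangent bundle.
A symplectic change of coordinates has no reason to respect the fibers.
Bernard proved in \cite{Bernard} that, when it is exact, it nevertheless
respects these three sets.

His proof lifts the Peierls barrier to phase space by means of pre-orbits.
These are sequences of broken orbits, with any number of jumps, whose total
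jump size tends to zero. The errors made at the jumps are summed with the
help of Lipschitz estimates and of a lemma which spaces the jumps out. The
lifted barrier is then related to the classical sets through Fathi's theorems
on the differentials of weak KAM solutions.

The observation of this note is that the jumps can be dispensed with. They
give the lifted barrier a triangle inequality, but the invariance theorem
only needs the triangle inequality of the classical barrier. We therefore
work with unbroken orbit segments. The invariance of the resulting barrier is
a matter of continuity, and its comparison with the classical one takes a
single computation of first variation. No Lipschitz estimate and no result
of weak KAM theory is used; even the differentiability needed to define the
sets comes out of that computation.

The plan of the proof, a barrier on phase space whose minimum over the fibers
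is the Peierls barrier, is Bernard's. Barriers defined by orbits which start
near one point and end near another are familiar in ergodic optimization, see
Contreras, Lopes and Thieullen \cite{CLT}. The argument of \ref{corner} is a
classical one, in the form given to it by Fathi \cite{Fathi}, and the
convergence of the end momenta of long minimizing loops is recalled by Arnaud
in \cite{Arnaud}. Paternain and Sorrentino \cite{PS} transport minimizing
orbits by the symplectic map to show that the finiteness of the barrier of
the universal cover is invariant; for the Aubry set they adapt the method of
\cite{Bernard}. For autonomous Hamiltonians there is another route, through
Lagrangian submanifolds and graph selectors, see \cite{PPS,BS1,BS2,AOS}.
Non-exact maps are discussed in \cite{MS}.

\section{The sets of Mather theory}\label{setting}
We fix the notation, list the two classical facts which will be taken for
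granted, and state the theorem.

\subsection{}\label{hyp}
Let $M$ be a closed connected manifold, $\Tm=\Rm/\Zm$ and $N=M\times\Tm$. The
space $T^*N$ has coordinates $(q,p,t,E)$ and carries the form
$\lambda=p\,dq+E\,dt$. To a $C^2$ function $H:T^*M\times\Tm\to\Rm$ we attach
$G=E+H$ and its Hamiltonian flow $\Phi_s$ for $-d\lambda$. We say that $H$ is
\emph{Tonelli} if this flow is complete, if $\partial_p^2H$ is positive
definite, and if $H$ is superlinear in $p$. The Legendre transform of $H$ is
denoted by $L$.

Everything takes place in the level $\Sigma=\{G=0\}$. Since $E=-H$ there, we
write its points as $X=(q,p,t)$, and we put $\pi X=(q,t)\in N$. Along an
orbit $\Phi_\sigma X=(q(\sigma),p(\sigma),t+\sigma)$ we have, in any chart,
\begin{equation}\label{EL}
p=\partial_vL,\qquad \dot p=\partial_qL,
\end{equation}
and $p\,\dot q-H=L$. The action of an orbit segment in $\Sigma$ thus has two
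expressions:
$$
A(X,s):=\int_{\Phi_{[0,s]}X}\lambda
=\int_0^sL(q(\sigma),\dot q(\sigma),t+\sigma)\,d\sigma .
$$
We add the Hamiltonian as a subscript when two of them are in play.

\subsection{}\label{facts}
Let $x=(q,t)$ and $y=(q',t')$ be points of $N$. For $s>0$ with $t+s=t'$ mod
$1$, let $F(x,y,s)$ be the infimum of
$\int_0^sL(\gamma,\dot\gamma,t+\sigma)\,d\sigma$ over the absolutely
continuous curves $\gamma:[0,s]\to M$ from $q$ to $q'$. The Peierls barrier
and the number $m(H)$ are
$$
h(x,y)=\liminf_{s\to\infty}F(x,y,s),\qquad m(H)=\inf_{x\in N}h(x,x).
$$
The two facts below are due to Mather \cite{Mather91,Mather93}; see also
\cite{Mane,Connecting}.
\begin{enumerate}
\item[(A)] For $s\geq1$, the infimum $F(x,y,s)$ is attained by the projection
of an orbit segment, and all these minimizing segments lie in one compact
subset of $\Sigma$.
\item[(B)] There is a real number $\alpha(H)$ such that the barrier of
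$H-\alpha(H)$ is real valued and $m(H-\alpha(H))=0$.
\end{enumerate}
Subtracting $c$ from $H$ adds $cs$ to $F$. By (B), exactly one of three cases
therefore occurs:
\begin{equation}\label{cases}
\alpha(H)>0,\ h\equiv-\infty;\qquad
\alpha(H)<0,\ h\equiv+\infty;\qquad
\alpha(H)=0,\ h\text{ is finite and }m(H)=0 .
\end{equation}
In the last case, concatenation of curves gives $h(x,z)\leq h(x,y)+h(y,z)$.

\subsection{}\label{sets}
Suppose that $m(H)=0$. For $x,z\in N$, put
$$
\mI(x,z)=\{y\in N:\ h(x,z)=h(x,y)+h(y,z)\}.
$$
If $y=(q,t)\in\mI(x,z)$, the function $h(x,(\cdot,t))$ is differentiable at
$q$. This result of Fathi is proved again in \ref{corner}. Calling $p$ the
differential, we set
$$
\ell_x(y)=(q,p,t)\in\Sigma,\qquad
\tilde\mI(x,z)=\{\ell_x(y):\ y\in\mI(x,z)\}.
$$
The projected Aubry set is $\mA(H)=\{a\in N:\ h(a,a)=0\}$. Each of its points
$a$ lies in $\mI(a,a)$, and so has a lift $\tilde a=\ell_a(a)$. The Aubry set
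and the Ma\~n\'e set are
$$
\tilde\mA(H)=\{\tilde a:\ a\in\mA(H)\},\qquad
\tilde\mN(H)=\bigcup_{a,a'\in\mA(H)}\tilde\mI(a,a').
$$
The Mather set $\tilde\mM(H)$ consists of the points which lie in the support
of some invariant probability measure carried by $\tilde\mA(H)$. Finally,
$$
d(X,Y)=h(\pi X,\pi Y)+h(\pi Y,\pi X)
$$
is a pseudo-metric on $\tilde\mA(H)$. The classes of the relation $d=0$ are
the static classes, and the metric space which they form is the quotient
Aubry set. These are the definitions used in \cite{Bernard}.

\subsection{}\label{main}
\textsc{Theorem} (Bernard).
\begin{itshape}
Let $H$ be Tonelli, and let $\Psi$ be a diffeomorphism of $T^*N$ with
$\Psi^*\lambda-\lambda=dS$ for some function $S$. Suppose that
$K:=G_H\circ\Psi-E$ does not depend on $E$ and is Tonelli. Then $m(K)=m(H)$
and $\alpha(K)=\alpha(H)$. When $m(H)=0$,
$$
\Psi(\tilde\mM(K))=\tilde\mM(H),\qquad
\Psi(\tilde\mA(K))=\tilde\mA(H),\qquad
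\Psi(\tilde\mN(K))=\tilde\mN(H),
$$
and $\Psi$ maps static classes onto static classes, inducing an isometry of
the quotient Aubry sets.
\end{itshape}

\subsection{}
Section \ref{barrier} defines a function $b$ on $\Sigma\times\Sigma$ and shows
how it transforms under $\Psi$. Section \ref{comparison} expresses all the
objects of the theorem in terms of $b$.

\section{A barrier made of orbits}\label{barrier}

\subsection{}
For $X,Y\in\Sigma$, we set
$$
b(X,Y)=\liminf_{Z\to X,\ \ \Phi_sZ\to Y,\ \ s\to\infty}A(Z,s)
\ \in[-\infty,+\infty].
$$
In other words, $b(X,Y)$ is the smallest limit of $A(Z_n,s_n)$ along
sequences with $Z_n\in\Sigma$, $Z_n\to X$, $\Phi_{s_n}Z_n\to Y$ and
$s_n\to\infty$. It is $+\infty$ when there is no such sequence.

\subsection{}\label{rule}
\textsc{Property.}
\begin{itshape}
Under the hypotheses of Theorem \ref{main}, $\Psi$ maps $\Sigma_K$ onto
$\Sigma_H$, conjugates the two flows, and satisfies
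$$
b_H(\Psi X,\Psi Y)=b_K(X,Y)+S(Y)-S(X)\qquad\text{for all }X,Y\in\Sigma_K.
$$
\end{itshape}

\proof
The first two claims hold because $\Psi$ is symplectic and
$G_H\circ\Psi=G_K$. Integrating $\Psi^*\lambda=\lambda+dS$ along an orbit
segment gives
\begin{equation}\label{cohom}
A_H(\Psi Z,s)=A_K(Z,s)+S(\Phi^K_sZ)-S(Z).
\end{equation}
As $\Psi$ is a homeomorphism and $S$ is continuous, we can pass to the lower
limit.
\qed

\section{Comparison with the Peierls barrier}\label{comparison}
Until \ref{end}, we consider a single Tonelli Hamiltonian $H$. The following
lemma contains the only computation of the proof.

\subsection{}\label{variation}
\textsc{Lemma.}
\begin{itshape}
For $X=(q,p,t)$ and $X'=(q',p',t')$ in $\Sigma$, we have
$h(\pi X,\pi X')\leq b(X,X')$. If $b(X,X')$ is finite then, in charts around
$q$ and $q'$,
$$
h\big((q+\delta,t),(q'+\delta',t')\big)\leq
b(X,X')-p\cdot\delta+p'\cdot\delta'+o(|\delta|+|\delta'|).
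$$
\end{itshape}

\proof
We may suppose that $b(X,X')<+\infty$. Take $Z_n\to X$ and $s_n\to\infty$
such that $Z_n':=\Phi_{s_n}Z_n\to X'$ and $A(Z_n,s_n)\to b(X,X')$. Sliding
each end along the orbit for a time which tends to zero does not affect these
limits. So we can assume that $\pi Z_n=(q_n,t)$ and $\pi Z'_n=(q'_n,t')$.

Fix $\epsilon>0$ so small that the projections to $M$ of
$\Phi_{[0,\epsilon]}X$ and $\Phi_{[-\epsilon,0]}X'$ stay in the charts. For
$Z$ near $X$ and $\delta$ small, let $g(Z,\delta)$ be the change in action
caused by adding $(1-\sigma/\epsilon)\delta$ to the projected orbit of $Z$
on $0\leq\sigma\leq\epsilon$. The function $g$ is continuous, it is $C^1$ in
$\delta$, and $g(Z,0)=0$. By (\ref{EL}),
$$
\partial_\delta g(X,0)
=\int_0^\epsilon\Big(\big(1-\tfrac\sigma\epsilon\big)\partial_qL
-\tfrac1\epsilon\,\partial_vL\Big)d\sigma
=\int_0^\epsilon\frac{d}{d\sigma}
\Big(\big(1-\tfrac\sigma\epsilon\big)p(\sigma)\Big)d\sigma=-p .
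$$
For $Z'$ near $X'$, define $g'(Z',\delta')$ in the same way, by adding
$(1+\sigma/\epsilon)\delta'$ on $-\epsilon\leq\sigma\leq0$. The same
computation gives $\partial_{\delta'}g'(X',0)=p'$.

For large $n$, we make these two changes at the two ends of the $n$-th
segment, and get
$$
F\big((q+\delta,t),(q'+\delta',t'),s_n\big)\leq
A(Z_n,s_n)+g(Z_n,q+\delta-q_n)+g'(Z'_n,q'+\delta'-q'_n).
$$
Letting $n\to\infty$,
$$
h\big((q+\delta,t),(q'+\delta',t')\big)\leq b(X,X')+g(X,\delta)+g'(X',\delta').
$$
The first claim is the case $\delta=\delta'=0$, and the second is the
expansion to first order.
\qed

\subsection{}\label{minimum}
\textsc{Corollary.}
\begin{itshape}
For all $x,y\in N$, we have $h(x,y)=\min\{b(X,Y):\ \pi X=x,\ \pi Y=y\}$.
\end{itshape}
\medskip

\proof
Choose $s_n\to\infty$ with $F(x,y,s_n)\to h(x,y)$. By (A), these values are
the actions of orbit segments whose ends converge, along a subsequence, to
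points $X$ above $x$ and $Y$ above $y$. Hence $b(X,Y)\leq h(x,y)$. The
opposite inequality holds for every pair, by \ref{variation}.
\qed

A pair $(X,Y)$ which realizes this minimum will be called \emph{tight} over
$(x,y)$. We say that it begins at $X$ and ends at $Y$.

\subsection{}\label{corner}
\textsc{Lemma.}
\begin{itshape}
Suppose that $m(H)=0$ and that $y=(q,t)\in\mI(x,z)$. Then $h(x,(\cdot,t))$ is
differentiable at $q$. Every tight pair over $(x,y)$ ends at $\ell_x(y)$, and
every tight pair over $(y,z)$ begins at $\ell_x(y)$.
\end{itshape}
\medskip

\proof
Take any tight pair over $(x,y)$, ending at $(q,p,t)$, and any tight pair
over $(y,z)$, beginning at $(q,p',t)$. Put $y_\delta=(q+\delta,t)$. Then
$$
p'\cdot\delta-o(|\delta|)\ \leq\ h(y,z)-h(y_\delta,z)
\ \leq\ h(x,y_\delta)-h(x,y)\ \leq\ p\cdot\delta+o(|\delta|).
$$
The outer inequalities come from \ref{variation}. The middle one is the
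triangle inequality $h(x,z)\leq h(x,y_\delta)+h(y_\delta,z)$, since
$y\in\mI(x,z)$. It follows that $p'=p$, and that $h(x,(\cdot,t))$ has
differential $p$ at $q$.
\qed

\subsection{}\label{dictionary}
\textsc{Proposition.}
\begin{itshape}
Suppose that $m(H)=0$. Then
\begin{enumerate}
\item[(i)] $b(\tilde a,\tilde a')=h(a,a')$ for all $a,a'\in\mA(H)$;
\item[(ii)] $\tilde\mA(H)=\{X\in\Sigma:\ b(X,X)=0\}$;
\item[(iii)] $\tilde\mI(a,a')=\{X\in\Sigma:\
b(\tilde a,X)+b(X,\tilde a')=b(\tilde a,\tilde a')\}$ for all
$a,a'\in\mA(H)$.
\end{enumerate}
\end{itshape}

\proof
Note that $b>-\infty$ by \ref{variation}, so the sums make sense. Let
$a\in\mA(H)$ and $x\in N$. As $a\in\mI(a,x)$, Lemma \ref{corner} shows that
the tight pairs over $(a,x)$ begin at $\ell_a(a)=\tilde a$. As
$a\in\mI(x,a)$, it shows that the tight pairs over $(x,a)$ end where those
over $(a,a)$ begin, that is, at $\tilde a$.

(i) There is a tight pair over $(a,a')$, and we have just seen that it must
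be $(\tilde a,\tilde a')$.

(ii) By (i), $b(\tilde a,\tilde a)=0$. Conversely, if $b(X,X)=0$ and
$a=\pi X$, then $0\leq h(a,a)\leq b(X,X)=0$. So $a\in\mA(H)$ and $(X,X)$ is
tight, whence $X=\tilde a$.

(iii) For $X\in\Sigma$ and $y=\pi X$, we have
$$
b(\tilde a,\tilde a')=h(a,a')\leq h(a,y)+h(y,a')
\leq b(\tilde a,X)+b(X,\tilde a').
$$
The two ends are equal exactly when $y\in\mI(a,a')$ and both $(\tilde a,X)$
and $(X,\tilde a')$ are tight. Now if $y\in\mI(a,a')$, the only tight pairs
over $(a,y)$ and $(y,a')$ are $(\tilde a,\ell_a(y))$ and
$(\ell_a(y),\tilde a')$, by \ref{corner} and the first paragraph. The two ends
are therefore equal exactly when $y\in\mI(a,a')$ and $X=\ell_a(y)$.
\qed

\subsection{}\label{end}
\textsc{Proof of Theorem \ref{main}.}
By \ref{minimum} and (\ref{cases}), $m(H)$ is $-\infty$ if $b_H$ takes the
value $-\infty$, it is $+\infty$ if $b_H\equiv+\infty$, and it is $0$
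otherwise. The same holds for $K$, so \ref{rule} gives $m(K)=m(H)$. For each
$c\in\Rm$, the pair $H-c$, $K-c$ satisfies the hypotheses of the theorem with
the same $\Psi$. Hence $m(K-c)=m(H-c)$, and $\alpha(K)=\alpha(H)$.

Suppose now that $m(H)=0$. The terms in $S$ of \ref{rule} cancel in each of
the expressions
$$
b(X,X),\qquad b(X_0,X)+b(X,X_1)-b(X_0,X_1),\qquad b(X_0,X_1)+b(X_1,X_0).
$$
By \ref{dictionary}, the first vanishes exactly on the Aubry set. For $X_0$
and $X_1$ in the Aubry set, the second vanishes exactly when
$X\in\tilde\mI(\pi X_0,\pi X_1)$, and the third is $d(X_0,X_1)$. Thus $\Psi$
maps $\tilde\mA(K)$ onto $\tilde\mA(H)$, maps $\tilde\mN(K)$ onto
$\tilde\mN(H)$, and preserves $d$. The last point gives the statements on the
static classes and on the quotient Aubry sets.

Finally, $\Psi$ is a homeomorphism which conjugates the flows. It induces a
bijection between the invariant probability measures carried by
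$\tilde\mA(K)$ and those carried by $\tilde\mA(H)$, and it maps supports onto
supports. So $\Psi(\tilde\mM(K))=\tilde\mM(H)$.
\qed

\subsection{}
We close with two remarks. First, the smoothness of $\Psi$ and $S$ served only
to obtain the conjugacy and (\ref{cohom}). The conclusions of Theorem
\ref{main} therefore hold for any two Tonelli Hamiltonians and any
\emph{homeomorphism} $\Psi:\Sigma_K\to\Sigma_H$ which conjugates the flows and
satisfies (\ref{cohom}) with a \emph{continuous} function $S$. (For the claim
on $\alpha$, identify both levels with $T^*M\times\Tm$. Subtracting $c$ from
$H$ and $K$ then leaves the flows unchanged and adds $cs$ to both sides of
(\ref{cohom}).)

Second, we have neither used nor proved a triangle inequality for $b$. The
pre-orbits of \cite{Bernard} also serve there to start a theory for
non-convex Hamiltonians, and the present argument does not replace them for
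that purpose.

\end{document}
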